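\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\al{\alpha}
\def\ga{\gamma}
\def\ep{\varepsilon}
\def\la{\lambda}
\def\si{\sigma}
\def\Z{{\mathbb Z}}

\begin{document}
\title[A short proof of the mod-$3^k$ master theorem]{A short proof of
the Krattenthaler--M\"uller theorem on recursive sequences modulo
powers of $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the ``master theorem'' of Krattenthaler and
M\"uller, which expresses the solutions of certain
functional-differential equations, modulo any power of~$3$, as
polynomials in the series $\Psi(z)=\prod_{j\ge0}(1+z^{3^j})$ or a
variant of it. The proof dispenses with the uniqueness hypothesis of
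that theorem, and it shows that a polynomial with two terms always
suffices.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{KrMu3}, Krattenthaler and M\"uller trace many congruences
modulo~$3$ of Deutsch and Sagan \cite{DeSa} back to a common source, and
they extend them to all powers of~$3$. The sequences covered include
Catalan and Motzkin numbers, central trinomial coefficients, and also
the free subgroup numbers of $PSL_2(\Z)$. The common source is their
``master theorem'' \cite[Theorem~17]{KrMu3}. The aim of this note is to
give a short and self-contained proof of that theorem, in a stronger
form.

To describe the result, put
\begin{equation} \label{eq:Psi}
\Psi(z)=\prod_{j=0}^{\infty}(1+z^{3^j}),
\end{equation}
and fix $\ep\in\{1,-1\}$ and a positive integer~$\ga$. Let $F(z)$ be an
integral power series satisfying a differential equation which turns
into a quadratic equation modulo~$3$. Suppose that the leading
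coefficient and the discriminant of this quadratic equation are suitable
products of powers of $z$ and $1+\ep z^\ga$. The master theorem says
that, if the solution is unique modulo~$3^{3^\al}$, then it agrees
modulo~$3^{3^\al}$ with a polynomial in $\Psi(\ep z^\ga)$ of degree less
than $2\cdot3^\al$, whose coefficients are Laurent polynomials in $z$
and $1+\ep z^\ga$. We shall prove, for every $n\ge1$ and {\it without\/}
any uniqueness assumption, that
$$
F(z)=a(z)+b(z)\,\Psi^{3^{n-1}}(\ep z^\ga)\quad\text{modulo }3^n
$$
for two such Laurent polynomials $a(z)$ and $b(z)$. One application of
the binomial theorem then brings the degree below~$2n$.

The only earlier proof of which we are aware is the original one. It
{\it constructs} solutions from an Ansatz with $2\cdot3^\al$ unknown
coefficients. Two solutions are exhibited modulo~$3$, and both are lifted
by solving a system of linear congruences for each further power of~$3$.
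Uniqueness is then invoked to identify one of them with~$F(z)$. Since
the Ansatz has to be differentiated, the proof also depends on a formula
for $\Psi'(z)$, and on an inductive lemma \cite[Lemma~8]{KrMu3} which
removes the denominators $1+z^{3^j}$ occurring in that formula.

Our proof constructs no solution and makes no use of $\Psi'(z)$. It rests
on one observation: modulo~$3^n$, a series which is congruent to~$1$
modulo~$3$ is {\it a power of its own square}, because it is a root of
unity of odd order. This root-of-unity property is used twice. First, it
turns a power of $\Psi(\ep z^\ga)$ into an exact square root of
$1+\ep z^\ga$, so that the two-term expressions above form a ring~$A$
which is closed under differentiation. Second, it allows us to apply the
quadratic formula inside the ring~$B$ generated over~$A$ by $F(z)$ and
its derivatives. The outcome is $B=A+3B$, and this forces $B=A$.

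We should say which ingredients are borrowed. The congruence
\eqref{eq:mod3}, and the use of its powers to lower degrees, come from
\cite[Eqs.~(2.2) and~(4.3)]{KrMu3}. Lemma~\ref{lem:power} is classical.
It also underlies the automata method of Rowland and Yassawi \cite{RoYa},
which builds on work of Denef and Lipshitz and concerns algebraic series
and diagonals of rational functions. Trading square roots for powers is
a familiar device modulo primes; see, for instance, \cite{MaTa}. In their
later paper \cite{KrMuFree} on free subgroup numbers, Krattenthaler and
M\"uller work with a different basic series, which satisfies an exact
algebraic equation (a quadratic one for $PSL_2(\Z)$ and the prime~$3$),
and they point out that degrees then no longer grow with the modulus.
This is the closest precedent for our ring~$A$. Finally, the passage from
$B=A+3B$ to $B=A$ is the usual proof of Nakayama's lemma for a nilpotent
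ideal. Here it takes the place of the Hensel-type lifting in
\cite{KrMu3}. All facts needed for the theorem are proved below.

\medskip
The ring~$A$ is the subject of Section~\ref{sec:root}, and the theorem is
stated and proved in Section~\ref{sec:gen}. The last two sections are
illustrations only. Section~\ref{sec:tri} gives closed formulae for
central trinomial coefficients and Motzkin numbers modulo all powers
of~$3$, while Section~\ref{sec:free} shows how $a(z)$ and $b(z)$ can be
computed when derivatives are present.

\section{A square root obtained from a power of $\Psi(z)$}
\label{sec:root}

We fix a positive integer~$n$ and use the abbreviations
$$
q=3^{n-1},\qquad u=1+\ep z^\ga,\qquad \psi=\Psi(\ep z^\ga).
$$
Computations take place in the ring of formal Laurent series
$L=(\Z/3^n\Z)((z))$, so that equality in~$L$ means coefficientwise
congruence modulo~$3^n$. Note that $2$ is invertible modulo~$3^n$, and
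that $L/3L=(\Z/3\Z)((z))$ is a field. We call a subring of~$L$
{\it differential\/} if it is closed under $d/dz$. An example is the ring
of Laurent polynomials in $z$ and~$u$,
$$
R=(\Z/3^n\Z)[z,z^{-1},u^{-1}].
$$

\begin{lemma} \label{lem:power}
If $X\in1+3L$, then $X^q=1$. Consequently, $X=(X^2)^{(q+1)/2}$.
\end{lemma}

\begin{proof}
For $k\ge1$, cubing maps $1+3^kL$ into $1+3^{k+1}L$, by the binomial
theorem. Hence $X^q\in1+3^nL=\{1\}$.
\end{proof}

\begin{lemma} \label{lem:root}
We have
\begin{equation} \label{eq:mod3}
u\psi^2\in1+3L.
\end{equation}
The series $w=u^{(q+1)/2}\psi^q$ satisfies $w^2=u$, and
$$
A=R+R\,\psi^q=R+R\,w
$$
is a differential subring of~$L$ in which $w$ is a unit.
\end{lemma}

\begin{proof}
By \eqref{eq:Psi}, we have $\Psi(z)=(1+z)\Psi(z^3)=(1+z)\Psi^3(z)$
modulo~$3$. Cancelling $\Psi(z)$ and replacing $z$ by $\ep z^\ga$, we
get~\eqref{eq:mod3}. Lemma~\ref{lem:power} now gives
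$w^2=u\,(u\psi^2)^q=u$. Thus $A$ is a ring, and it contains $w^{-1}=w/u$.
It is differential because $2ww'=u'$, so that $w'=u'/(2w)\in A$.
\end{proof}

\section{Functional--differential equations of quadratic type}
\label{sec:gen}

We now come to the strengthened master theorem.

\begin{theorem} \label{thm:main}
Let $\ep\in\{1,-1\}$, let $\ga$ and $n$ be positive integers, and let
$c_0(z)$, $c_1(z)$, $c_2(z)$ and $\mathcal Q$ be polynomials with integer
coefficients. Assume that, for some non-negative integers
$e_1,e_2,f_1,f_2$,
\begin{enumerate}
\item $c_2(z)=z^{e_1}(1+\ep z^\ga)^{e_2}$ modulo~$3$;
\item $c_1^2(z)-c_0(z)c_2(z)=z^{2f_1}(1+\ep z^\ga)^{2f_2+1}$ modulo~$3$.
\end{enumerate}
Let $F(z)\in\Z[[z]]$ be any solution of
\begin{equation} \label{eq:EF}
c_2(z)F^2(z)+c_1(z)F(z)+c_0(z)
+3\mathcal Q\big(z;F(z),F'(z),\dots,F^{(s)}(z)\big)=0.
\end{equation}
Then there are Laurent polynomials $a(z)$, $b(z)$ and
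$a_0(z),\dots,a_{2n-1}(z)$ in $z$ and $1+\ep z^\ga$, with integer
coefficients, such that
\begin{equation} \label{eq:two}
F(z)=a(z)+b(z)\,\Psi^{3^{n-1}}(\ep z^\ga)\quad\text{\em modulo }3^n
\end{equation}
and
\begin{equation} \label{eq:low}
F(z)=\sum_{i=0}^{2n-1}a_i(z)\,\Psi^i(\ep z^\ga)
\quad\text{\em modulo }3^n.
\end{equation}
\end{theorem}

\begin{remark}
(1) Theorem~17 of \cite{KrMu3} is the assertion \eqref{eq:low} for
$n=3^\al$, under the additional hypothesis that \eqref{eq:EF} has only
one power series solution modulo~$3^{3^\al}$.

\medskip
(2) The removal of this hypothesis matters in applications. The equations
used in \cite[Secs.~10, 11, 13]{KrMu3} for central trinomial
coefficients, central binomial coefficients and central Delannoy numbers
all have the form $c_2(z)F^2(z)-1=0$. They are solved by $-F(z)$ as well
as by $F(z)$, so uniqueness fails for them, while Theorem~\ref{thm:main}
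applies as it stands.
\end{remark}

\begin{proof}[Proof of Theorem~\em\ref{thm:main}]
We work in~$L$, with $w$ and $A$ as in Lemma~\ref{lem:root}. Consider the
differential subring
$$
B=A[F,F',F'',\dots]
$$
of~$L$. For \eqref{eq:two}, it suffices to show that $B=A$.

Multiplying \eqref{eq:EF} by $c_2$ and completing the square, we obtain
$$
(c_2F-c_1)^2=c_1^2-c_0c_2
-3c_2\big(c_1F+\mathcal Q(z;F,F',\dots,F^{(s)})\big).
$$
By Condition~(2), the right-hand side lies in $D^2+3B$, where
$D=z^{f_1}u^{f_2}w$ is a unit of~$A$. Hence the square of $(c_2F-c_1)/D$
lies in $1+3B$. Since $L/3L$ is a field, there is a sign $\si\in\{1,-1\}$
for which $X=\si(c_2F-c_1)/D$ lies in $1+3L$. Lemma~\ref{lem:power}
improves this to
$$
X=(X^2)^{(q+1)/2}\in1+3B.
$$
Thus $c_2F\in c_1+\si D+3B$. By Condition~(1), the series $c_2F$ differs
from $z^{e_1}u^{e_2}F$ by an element of~$3B$, whence
\begin{equation} \label{eq:start}
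F\in z^{-e_1}u^{-e_2}(c_1+\si D)+3B\subseteq A+3B.
\end{equation}

Now $A+3B$ is a differential subring of~$B$ which contains $A$ and~$F$.
It is therefore all of~$B$. Substituting the equality $B=A+3B$ into
itself repeatedly, we arrive at
$$
B=A+3B=A+9B=\dots=A+3^nB=A,
$$
which proves \eqref{eq:two}.

Finally, put $m=(q-1)/2$. Since $(u\psi^2-1)^n=0$ by \eqref{eq:mod3}, the
binomial theorem gives
\begin{equation} \label{eq:binom}
\psi^q=u^{-m}\psi\,\big(1+(u\psi^2-1)\big)^m
=u^{-m}\psi\sum_{k=0}^{n-1}\binom mk(u\psi^2-1)^k.
\end{equation}
This is a polynomial in $\psi$ over~$R$ of degree at most $2n-1$, so
\eqref{eq:two} implies \eqref{eq:low}.
\end{proof}

\begin{remark}
By \eqref{eq:binom}, we may take $a_2(z)=a_4(z)=\dots=a_{2n-2}(z)=0$ in
\eqref{eq:low}. This matches the shape of the explicit formulae
modulo~$9$ and~$27$ in \cite[Secs.~7--17]{KrMu3}, in which no positive
even power of the basic series occurs.
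\end{remark}

\section{Central trinomial coefficients and Motzkin numbers}
\label{sec:tri}

The generating functions for central trinomial coefficients and for
Motzkin numbers are
$$
T(z)=\frac1{\sqrt{1-2z-3z^2}}\qquad\text{and}\qquad
M(z)=\frac{1-z-\sqrt{1-2z-3z^2}}{2z^2},
$$
respectively (cf.\ \cite[Secs.~7 and~10]{KrMu3}). For these, the
representation \eqref{eq:two} can be written down for all $n$ at once.

\begin{proposition}
For $n\ge1$ and $q=3^{n-1}$, we have
\begin{alignat*}2
T(z)&=(1-2z-3z^2)^{(q-1)/2}\,\Psi^q(z)&\quad&\text{\em modulo }3^n,\\
2z^2M(z)&=1-z-(1-2z-3z^2)^{(q+1)/2}\,\Psi^q(z)&&\text{\em modulo }3^n.
\end{alignat*}
\end{proposition}

\begin{proof}
Modulo~$3$, both $T(z)$ and $\Psi(z)$ are square roots of $1/(1+z)$ with
constant term~$1$, so they agree. Lemma~\ref{lem:power}, applied to their
quotient, gives $T^q(z)=\Psi^q(z)$ modulo~$3^n$. Multiplication by
$T^{1-q}(z)$ yields the first formula. The second follows from
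$2z^2M(z)=1-z-(1-2z-3z^2)T(z)$.
\end{proof}

\section{Free subgroup numbers for the inhomogeneous modular group}
\label{sec:free}

If explicit values of $a(z)$ and $b(z)$ are wanted, they can always be
found by the lifting step of \cite{KrMu3}, which shrinks to a single
formula when it is carried out in~$A$. Write $\mathcal P(F)$ for the
left-hand side of \eqref{eq:EF}, and suppose that $G\in A$ agrees with
$F$ modulo~$3^k$, where $1\le k<n$. For $k=1$, such a $G$ is supplied by
\eqref{eq:start}, the sign $\si$ being congruent modulo~$3$ to the
coefficient of $z^{f_1}$ in $c_2F-c_1$. We have
$$
\mathcal P(G)=\mathcal P(G)-\mathcal P(F)
=(G-F)\big(c_2(G+F)+c_1\big)\quad\text{modulo }3^{k+1},
$$
and the last factor equals $c_1-c_2F=-\si D$ modulo~$3$. Hence
\begin{equation} \label{eq:lift}
F=G+\si\,\mathcal P(G)/D\quad\text{modulo }3^{k+1},
\end{equation}
where the right-hand side again belongs to~$A$.

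As an example, let $F(z)$ be the series with constant term~$1$ in which
the coefficient of $z^\la$, $\la\ge1$, counts the free subgroups of
index~$6\la$ in $PSL_2(\Z)$. It satisfies (see \cite[Eq.~(16.1)]{KrMu3})
$$
zF^2(z)+(4z-1)F(z)+1+6z^2F'(z)=0.
$$

\begin{proposition}
For this series, we have
$$
F(z)=7-\frac4z-\frac6{1+z^2}
+\frac{(4+7z^2)(1+z^2)}z\,\Psi^3(z^2)\quad\text{\em modulo }9.
$$
\end{proposition}

\begin{proof}
Here $n=2$, $u=1+z^2$, $D=w$ and $\si=1$, and by \eqref{eq:start} we may
take $G=(z-1+w)/z$. From $w^2=u$ and $w'=z/w$ we get $z^2G'=1-1/w$ and
$$
\mathcal P(G)=\frac{6z^2+3}z+\frac{6z-3}z\,w-\frac6w.
$$
Thus \eqref{eq:lift} reads $F=7-4/z-6/u+(4+7z^2)/(zw)$. It remains to
insert $1/w=w/u=u\,\Psi^3(z^2)$.
\end{proof}

The right-hand side in the proposition begins
$1+5z+6z^2+7z^3+3z^4+\cdots$ modulo~$9$, in agreement with
$F(z)=1+5z+60z^2+1105z^3+27120z^4+\cdots$. An expression modulo~$9$ for
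the same series, in terms of $\Psi(z^6)$, was obtained by computer in
\cite[Sec.~16]{KrMu3}.

\begin{thebibliography}{9}

\bibitem{DeSa}
E. Deutsch and B.\,E. Sagan, Congruences for Catalan and Motzkin numbers
and related sequences, {\it J. Number Theory} {\bf117} (2006), 191--215.

\bibitem{KrMu3}
C. Krattenthaler and T.\,W. M\"uller, A method for determining the
mod-$3^k$ behaviour of recursive sequences, {\tt arXiv:1308.2856}.

\bibitem{KrMuFree}
C. Krattenthaler and T.\,W. M\"uller, Free subgroup numbers modulo prime
powers: the non-periodic case, {\tt arXiv:1602.08723}.

\bibitem{MaTa}
S. Mattarei and R. Tauraso, From generating series to polynomial
congruences, {\tt arXiv:1703.02322}.

\bibitem{RoYa}
E. Rowland and R. Yassawi, Automatic congruences for diagonals of
rational functions, {\tt arXiv:1310.8635}.

\end{thebibliography}

\end{document}
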